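\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\AAA}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\naif}{^{\mathrm{N}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
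\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\id}{id}

\title[Endomorphisms of the projective line]{The motivic group of endomorphisms of the projective line over fields and Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barth, Hornslien, Quick, and Wilson defined a group law on the pointed naive homotopy classes of morphisms from the Jouanolou device to the projective line. We prove their conjectures that it is the motivic group law and that, over every field, the whole group is the group completion of Cazanave's monoid. We then compute the group in terms of symmetric matrices over all rings of $S$-integers and all henselian local rings of smooth $\Z$-schemes. In particular, the unstable group of pointed endomorphisms of the projective line over $\Z$ is $\GW(\Z)\cong\Z^2$. Over more general Dedekind domains we bound the error term and show that it can be nonzero.
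\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $[\PP,\PP]^{\AAA}_A$ be the group of pointed endomorphisms of the projective line in the unstable $\AAA$-homotopy category over a ring $A$. Its addition comes from the equivalence $\PP\simeq S^1\wedge\Gm$. Over a field $k$, Morel \cite[Theorem 7.36]{Morel} identified it with $\GW(k)\times_{k^\times/k^{\times2}}k^\times$. Cazanave \cite{Caz} showed that it is the group completion of a monoid $[\PP,\PP]\naif_k$ of naive homotopy classes of pointed rational functions. This monoid is generated by the functions $X/u\colon[x_0:x_1]\mapsto[x_0:ux_1]$, and its elements are classified by their B\'ezout matrices.

Barth, Hornslien, Quick, and Wilson \cite{BHQW} represent all classes by morphisms out of the Jouanolou device
\[
\J=\Spec R,\qquad R=A[x,y,z,w]/(x+w-1,\ xw-yz),
\]
pointed at $(1,0,0,0)$. The affine bundle $\pi=[x:y]=[z:w]\colon\J\to\PP$ and the work of Asok, Hoyois, and Wendt \cite{AHW2} give a bijection
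\[
\xi\colon[\J,\PP]\naif_A\to[\PP,\PP]^{\AAA}_A,\qquad [f]\mapsto f\circ\pi^{-1}.
\]
Pointed matrices $M\in\SL_2(R)$ act on pointed morphisms $\J\to\PP$. If $n\pi$ is a morphism with $\xi(n\pi)=n[\id]$, the group law of \cite{BHQW} is
\begin{equation}\label{eq:law}
[M\cdot n\pi]\oplus[M'\cdot n'\pi]=[MM'\cdot(n+n')\pi].
\end{equation}
Let $\GG$ be the subgroup generated by $\pi$ and the morphisms $m_u\cdot\infty$, where
\[
m_u=\begin{pmatrix}x+w/u&(u-1)z/u\\(u-1)y&x+uw\end{pmatrix},\qquad u\in A^\times .
\]
The main theorems of \cite{BHQW} say that, over a field, precomposition with $\pi$ is a monoid morphism $\pi^*_{\mathrm N}\colon[\PP,\PP]\naif\to[\J,\PP]\naif$ and a group completion onto $\GG$. The authors conjecture that $\xi$ is additive \cite[\S4.2]{BHQW} and that $\GG$ is the whole group \cite[\S6.2]{BHQW}. They prove the second conjecture for finite fields. They also ask whether $\tilde\pi=[x:-z]$ is inverse to $\pi$; this is the missing piece in making \eqref{eq:law} explicit in negative degrees.

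We call a ring \emph{admissible} if it is a noetherian domain and a filtered colimit of smooth algebras over a Dedekind domain with perfect residue fields. We count fields as Dedekind domains. All fields and all rings of $S$-integers in global fields are admissible. Let $\sigma$ be the involution $(x,y,z,w)\mapsto(x,-z,-y,w)$ of $\J$, so that $\tilde\pi=\pi\circ\sigma$. Our first result answers all three questions.

\begin{theorem}\label{thm:A}
Over an admissible ring $A$, Formula \eqref{eq:law} defines an abelian group structure on $[\J,\PP]\naif_A$, and $\xi$ is an isomorphism of groups. The inverse of $[f]$ is $[f\circ\sigma]$. If $A$ is a field, then $\GG=[\J,\PP]\naif_A$, and $\pi^*_{\mathrm N}$ is a group completion onto the whole group.
\end{theorem}

The additivity of $\xi$ is a short Eckmann--Hilton argument. The formula for inverses is deduced from the computation of the group over $\Z$, to which we turn now.

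Let $\Sym(A)$ be the group completion of the monoid of naive homotopy classes of invertible symmetric matrices over $A$, under block sum. For a Dedekind domain $D$ with fraction field $K$, the residue maps of Milnor--Witt K-theory define
\[
C_n(D)=\coker\Big(\KMW_n(K)\to\bigoplus_{\pp\ne0}\KMW_{n-1}(D/\pp)\Big).
\]
If $V$ is an admissible discrete valuation ring or a field, we write $V\{x_1,\dots,x_r\}$ for the henselization of $V[x_1,\dots,x_r]$ at the origin of the closed fiber. Every henselian local ring of a smooth $\Z$-scheme has this form: lift a separating transcendence basis of the residue field and a regular system of parameters of the fiber.

\begin{theorem}\label{thm:B}
For admissible rings $A$ there is a natural homomorphism
\[
\Bez\colon[\J,\PP]\naif_A\cong[\PP,\PP]^{\AAA}_A\to\Sym(A)
\]
which, over a field, sends a rational function to its B\'ezout matrix.
\begin{enumerate}
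\item[(a)] If $A$ is a Dedekind domain, there is an exact sequence
\[
C_3(A)\to[\PP,\PP]^{\AAA}_A\xrightarrow{\Bez}\Sym(A)\to0.
\]
The group $C_3(A)$ vanishes if $A$ is semilocal or has finite residue fields.
\item[(b)] If $A=V\{x_1,\dots,x_r\}$, then $\Bez$ is an isomorphism.
\item[(c)] There is an admissible Dedekind domain for which $\Bez$ is not injective.
\end{enumerate}
\end{theorem}

Let $\GW^{\mathrm{fr}}(A)\subseteq\GW(A)$ be the subgroup of the Grothendieck--Witt group of symmetric bilinear forms generated by the forms on free modules.

\begin{corollary}\label{cor:C}
If $A$ is a ring of $S$-integers in a global field or an admissible semilocal Dedekind domain, then
\[
[\J,\PP]\naif_A\cong[\PP,\PP]^{\AAA}_A\cong\GW^{\mathrm{fr}}(A)\times_{A^\times/A^{\times2}}A^\times .
\]
The group $[\PP,\PP]^{\AAA}_{\Z}$ is free abelian on $X/1$ and $X/(-1)$. Its elements are determined by their complex and real degrees.
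\end{corollary}

The equality $\GG=[\J,\PP]\naif_A$ persists over $\Z$, but it fails over $\Z[\sqrt3]$; see Section \ref{sec:arith}.

We outline the proof of Theorem \ref{thm:B}. The classes of degree $0$ are loops in $\SL_2$ over $A[s^{\pm1}]$. The main step, in Section \ref{sec:stab}, compares $\SL_2$ with the stable symplectic group. We invert all monic polynomials in $s$. This loses no homotopy classes and brings the dimension back down to one. A stable range argument over discrete valuation rings and Zariski descent then control the difference. In Section \ref{sec:stable} we compute the stable group by a Birkhoff factorization and a Maslov index.

The closest earlier results over arithmetic bases that we know of are stable. Bachmann and \O stv\ae r \cite{BO} compute the endomorphisms of the motivic sphere spectrum over $\Z[1/2]$ up to odd torsion, and R\"ondigs \cite{Ron} computes its zeroth Milnor--Witt stem over $\Z$. These results do not determine the unstable group, and we do not use them.

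Several of our tools are classical. Inverting monic polynomials goes back to Horrocks, Quillen, and Suslin \cite{Lam}, and the reduction in the henselian case follows the method of Lindel and Gabber. Section \ref{sec:stable} is a form of Bott and Karoubi periodicity. Its Maslov index is essentially that of Barge and Lannes \cite{BL}, phrased through the generating families of symplectic topology. We include proofs because $2$ need not be invertible.

Three questions remain open here. We do not compute the kernel of $\Bez$ when $C_3(A)\ne0$. We do not treat non-henselian local rings of dimension greater than one. Finally, we prove that $\pi^*_{\mathrm N}$ is a group completion only over fields.

\section*{List of important notation}

\begin{center}
\begin{tabular}{l|l|l}
Notation & Meaning & Section\\ \hline
$Y_N$ & $\mathbb A^N\setminus\{0\}$, pointed at $e_1$ & \ref{sec:prelim}\\
$\pi_i(Y;B)$ & homotopy group of $Y(B[\Delta^\bullet])$ & \ref{sec:prelim}\\
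$\pi_{i,1}(Y;B)$ & reduced part of $\pi_i(Y;B[s^{\pm1}])$ & \ref{sec:prelim}\\
$B\langle s\rangle$ & $B[s]$ with all monic polynomials inverted & \ref{sec:prelim}\\
$\LG_n$ & Lagrangian Grassmannian & \ref{sec:stable}\\
$\beta$, $\Mas$ & Bott map, Maslov index & \ref{sec:stable}
\end{tabular}
\end{center}

\section{Naive homotopy groups over admissible rings}\label{sec:prelim}

\subsection{Affine representability}

Admissible rings are regular. Their polynomial rings and localizations are admissible. For a pointed functor $Y$ on rings we put $Y^\bullet(B)=Y(B[\Delta^\bullet])$ and $\pi_i(Y;B)=\pi_iY^\bullet(B)$. These groups are invariant under $B\to B[t]$, and for all functors used below they commute with filtered colimits. An affine bundle $Y'\to Y$ induces a trivial fibration $Y'^\bullet(B)\to Y^\bullet(B)$, since sections extend from closed subschemes of affine schemes. We set
\[
\pi_{i,0}(Y;B)=\pi_i(Y;B),\qquad
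\pi_{i,1}(Y;B)=\ker\big(\pi_i(Y;B[s^{\pm1}])\xrightarrow{s=1}\pi_i(Y;B)\big).
\]
We use the following results for an admissible ring $B$.
\begin{enumerate}
\item[(I1)] Finitely generated projective modules and symplectic modules over $B[t]$ are extended from $B$ \cite[\S5.2]{AHW1}, \cite[\S3.3]{AHW2}.
\item[(I2)] The schemes $Y_N=\mathbb A^N\setminus\{0\}$ for $N\ge2$, $\Sp_{2n}$, and $\PP$ are $\AAA$-naive over $B$ \cite[\S\S2.3, 3.3, 4.2]{AHW2}. That is, on smooth affine $B$-schemes $Y^\bullet$ computes the motivic mapping space into $Y$. In particular, it sends affine Nisnevich squares to homotopy pullbacks.
\item[(I3)] For $n\ge2$, an element of $\Sp_{2n}(B[t_1,\dots,t_r])$ which is $1$ at the origin is a product of elementary root matrices. This follows from \cite[Theorem 1.5]{Sta} by passing to colimits.
\end{enumerate}

By (I2), $[\PP,Y]^{\AAA}_B=\pi_{1,1}(Y;B)$ for these $Y$. For $Y=\PP$ or $\SL_2$, restriction to the base point $Y^\bullet(R)\to Y^\bullet(A)$ is equivariant for $\SL_2^\bullet(A)$. The base component of the target lies in a single orbit, so the map is a fiber bundle over it. Its fiber is thus its homotopy fiber, and we obtain the pointed bijections $\xi\colon[\J,Y]\naif_A\cong[\PP,Y]^{\AAA}_A$.

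Let $N\geq4$ be even. A unimodular vector $v$ of length $N$ lies in the $\Sp_N$-orbit of $e_1$ if and only if the symplectic module $v^\perp/v$ is trivial. By (I1), this orbit is a union of components of $Y_N^\bullet(B)$. It is a quotient of a simplicial group, hence a Kan complex. The stabilizer is an affine bundle over $\Sp_{N-2}$, so for $j=0,1$ there is an exact sequence
\begin{equation}\label{eq:les}
\pi_{2,j}(Y_N;B)\to\pi_{1,j}(\Sp_{N-2};B)\to\pi_{1,j}(\Sp_N;B)\to\pi_{1,j}(Y_N;B).
\end{equation}

\subsection{Two injectivity statements}

In this subsection $Y$ is one of the schemes in (I2), and $i\ge1$.

\begin{lemma}\label{lem:monic}
For admissible $B$, the map $\pi_i(Y;B[s^{\pm1}])\to\pi_i(Y;B\langle s\rangle)$ is injective. Hence so is $\pi_i(Y;B[s])\to\pi_i(Y;B\langle s\rangle)$.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ dies after inverting a monic polynomial $p$ of degree $e$. Put $t=s^{-1}$ and $q=t^ep(t^{-1})\in1+tB[t]$. The open sets $D(t)$ and $D(q)$ cover $\Spec B[t]$. By Mayer--Vietoris, $\alpha$ extends to a class in $\pi_i(Y;B[t])=\pi_i(Y;B)$ which vanishes on $D(q)$. Restricting to the section $t=0$ of $D(q)$ shows that this class is zero. For the second claim, note that $\pi_i(Y;B[s])=\pi_i(Y;B)$ is a retract of $\pi_i(Y;B[s^{\pm1}])$.
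\end{proof}

\begin{lemma}\label{lem:hensel}
Let $A=V\{x_1,\dots,x_r\}$, and let $\varpi$ generate the maximal ideal of $V$. Then $\pi_i(Y;A[s^{\pm1}])\to\pi_i(Y;A_{(\varpi)}[s^{\pm1}])$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\alpha$ dies after inverting $f\notin\varpi A$. We may assume that $f$ is not a unit, so $r\ge1$. After a substitution $x_j\mapsto x_j+x_r^{N_j}$ for $j<r$, the element $f$ is nonzero modulo $(\varpi,x_1,\dots,x_{r-1})$. Then $A/f$ is finite over the henselian ring $A'=V\{x_1,\dots,x_{r-1}\}$. Nakayama's lemma gives a Weierstrass polynomial $P\in A'[x_r]$ with $PA=fA$. The local ring $A'[x_r]/P$ is henselian, so it equals $A/P$.

Thus $A$ is a filtered colimit of \'etale neighborhoods of $\{P=0\}$ in $\Spec A'[x_r]$. By Nisnevich excision, $\alpha$ comes from a class over $A'[s^{\pm1}][x_r]$ which dies after inverting $P$. That class is zero by Lemma \ref{lem:monic}.
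\end{proof}

\section{The group structure on $[\J,\PP]\naif$}\label{sec:law}

Let $A$ be admissible. We have $\Pic(R[T])=\Pic(A)\oplus\Z$ and $R[T]^\times=A^\times$. The degree of a pointed morphism $f$ is the class of $f^*\calO(1)$ in $\Z$. It is additive on $[\PP,\PP]^{\AAA}_A$, because it is induced by $\PP\to B\Gm$.

A pointed morphism or homotopy of degree $0$ has trivial line bundle, so it lifts uniquely to a pointed unimodular row. Since $\SL_2\to Y_2$ is an affine bundle, $M\mapsto M\cdot\infty$ identifies $[\J,\SL_2]\naif_A$ with the set of classes of degree $0$, just as in \cite[\S2]{BHQW}.

\begin{lemma}\label{lem:EH}
For pointed morphisms $M\colon\J\to\SL_2$ and $f\colon\J\to\PP$ we have
\[
\xi(M\cdot f)=\xi(M\cdot\infty)+\xi(f)=\xi(f)+\xi(M\cdot\infty).
\]
\end{lemma}

\begin{proof}
The action $a\colon\SL_2\times\PP\to\PP$ is a pointed morphism. As the source $\PP$ is a cogroup, $a$ induces a homomorphism
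\[
a_*\colon[\PP,\SL_2]^{\AAA}\times[\PP,\PP]^{\AAA}=[\PP,\SL_2\times\PP]^{\AAA}\to[\PP,\PP]^{\AAA}.
\]
It sends $(\xi M,\xi f)$ to $\xi(M\cdot f)$. This pair is the sum of $(\xi M,0)$ and $(0,\xi f)$ in either order.
\end{proof}

\begin{proposition}\label{prop:law}
Every class in $[\J,\PP]\naif_A$ is of the form $[M\cdot n\pi]$, with $n$ and $[M]$ unique. Formula \eqref{eq:law} makes $\xi$ an isomorphism of abelian groups. If $A$ is a field, then $\GG$ is the whole group and $\pi^*_{\mathrm N}$ is a group completion.
\end{proposition}

\begin{proof}
If $f$ has degree $n$, then $\xi(f)-n[\id]=\xi(M\cdot\infty)$ for a unique class $[M]$. By Lemma \ref{lem:EH}, this equation is equivalent to $[f]=[M\cdot n\pi]$. The lemma also shows that classes of degree $0$ are central, so $[\PP,\PP]^{\AAA}_A$ is abelian. Applying it twice gives
\[
\xi(MM'\cdot(n+n')\pi)=\xi(M\cdot\infty)+\xi(M'\cdot\infty)+(n+n')[\id],
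\]
which is $\xi(M\cdot n\pi)+\xi(M'\cdot n'\pi)$.

A direct calculation gives $m_u\cdot\pi=(X/u)\circ\pi$. Hence $\xi(\GG)$ is the subgroup generated by the classes $[X/u]$. Over a field, $\xi\circ\pi^*_{\mathrm N}$ is the canonical map, which is a group completion \cite{Caz}, and the $X/u$ generate its source.
\end{proof}

In particular, $\xi$ equals the isomorphism $\varphi$ of \cite[\S4.1]{BHQW}: both are additive, and they agree on $\pi$ and in degree $0$. We have also obtained a natural decomposition
\begin{equation}\label{eq:split}
[\PP,\PP]^{\AAA}_A=\pi_{1,1}(\SL_2;A)\oplus\Z[\id].
\end{equation}

\section{Stabilization from $\SL_2$ to the symplectic group}\label{sec:stab}

\subsection{A stable range argument}

The next proof is Bass' general position argument, carried out relative to the boundary of a simplex.

\begin{lemma}\label{lem:range}
Let $B$ be admissible, $i\ge1$, and $N\ge4$ even. If $\Spec B[\Delta^i]$ is a finite union of locally closed subsets of dimension at most $N-2$, then $\pi_i(Y_N;B)=0$.
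\end{lemma}

\begin{proof}
Let $\delta$ be the product of the barycentric coordinates. A class is represented by a unimodular row $v\equiv e_1\bmod\delta$ over $B[\Delta^i]$. Put $b=\delta v_N$. The row $(v_1,\dots,v_{N-1},b)$ is again unimodular.

For $j=1,\dots,N-1$ we choose $v_j'=v_j+c_jb$ by prime avoidance. We require that $v_j'$ not vanish at any generic point of the intersection of $\{v_1'=\dots=v'_{j-1}=0,\ b\ne0\}$ with any of the given subsets. Each step lowers the dimensions of these intersections, so $(v_1',\dots,v'_{N-1})$ is unimodular. Now interpolate linearly between consecutive rows in
\[
v,\quad (v_1',\dots,v'_{N-1},v_N),\quad (v_1',\dots,v'_{N-1},\delta),\quad (1,0,\dots,0,\delta),\quad e_1 .
\]
All rows which occur are unimodular and congruent to $e_1$ modulo $\delta$.
\end{proof}

Let $A$ be an admissible Dedekind domain. Every prime of height two in $A[s]$ contains a monic polynomial, so $A\langle s\rangle$ is an admissible Dedekind domain too. Lemmas \ref{lem:monic} and \ref{lem:range} give, for even $N$,
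\begin{equation}\label{eq:easy}
\pi_{1,1}(Y_N;A)=0\quad(N\ge4),\qquad\pi_{2,1}(Y_N;A)=0\quad(N\ge6).
\end{equation}
If $V$ is an admissible discrete valuation ring or a field, the fibers of $\Spec V[\Delta^2]$ over $\Spec V$ have dimension two. Hence
\begin{equation}\label{eq:dvr}
\pi_2(Y_4;V)=0.
\end{equation}

\subsection{The critical group}

It remains to control $\pi_{2,1}(Y_4;A)$. We need the following results of Morel \cite{Morel} for a field $K$.
\begin{enumerate}
\item[(M1)] For $n\ge1$, the group $\KMW_n(K)$ is generated by symbols $[u_1]\cdots[u_n]$. A discrete valuation with uniformizer $\varpi$ has a residue map with
\[
\partial([\varpi][u_2]\cdots[u_n])=[\bar u_2]\cdots[\bar u_n]
\]
for units $u_i$ of the valuation ring. Its kernel is generated by the symbols of such units (Lemma 3.6, Theorems 3.15 and 3.22).
\item[(M2)] The residues at the closed points of $\AAA_K$ map $\KMW_n(K(s))$ onto the direct sum of the groups $\KMW_{n-1}$ of their residue fields (Theorem 3.24).
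\item[(M3)] For $j=0,1$ we have $\pi_{3,j}(Y_4;K)\cong\KMW_{4-j}(K)$. Under $Y_4\simeq S^3\wedge\Gm^{\wedge4}$, a symbol corresponds to the smash product of its entries with the identity of $S^3\wedge\Gm^{\wedge j}$ (Theorem 6.40, Corollary 6.43).
\end{enumerate}
For imperfect $K$, statement (M3) follows by continuity from the prime field.

\begin{lemma}\label{lem:descent}
Let $D$ be an admissible Dedekind domain and $j\in\{0,1\}$. If $\pi_{2,j}(Y_4;D_\pp)=0$ for all primes $\pp$, including $0$, then $\pi_{2,j}(Y_4;D)$ is a quotient of $C_{4-j}(D)$.
\end{lemma}

\begin{proof}
Let $K$ be the fraction field, and let $\mathcal F$ be the Zariski sheaf on $\Spec D$ associated with $\pi_{3,j}(Y_4;-)$. By (I2) we have a Brown--Gersten descent spectral sequence. Since $\dim D\le1$, the hypothesis gives $\pi_{2,j}(Y_4;D)\cong H^1(\Spec D,\mathcal F)$. The map from $\mathcal F$ to the constant sheaf on its generic stalk $\mathcal F_K$ has kernel and cokernel which are sums of skyscraper sheaves. Therefore
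\[
H^1(\Spec D,\mathcal F)=\coker\Big(\mathcal F_K\to\bigoplus_{\pp\ne0}\mathcal F_K/\operatorname{im}\mathcal F_\pp\Big).
\]
By (M3), $\mathcal F_K=\KMW_{4-j}(K)$. The equivalence $Y_4\simeq S^3\wedge\Gm^{\wedge4}$ is defined over $\Z$, so the image of $\mathcal F_\pp$ contains all symbols of units of $D_\pp$. By (M1), it contains the kernel of the surjective residue map at $\pp$. The claim follows.
\end{proof}

\begin{lemma}\label{lem:local}
If $V$ is an admissible discrete valuation ring or a field, then $\pi_{2,1}(Y_4;V)=0$.
\end{lemma}

\begin{proof}
Put $D=V\langle s\rangle$. By Lemma \ref{lem:monic}, it suffices to show $\pi_2(Y_4;D)=0$. If $V$ is a field, so is $D$, and \eqref{eq:dvr} applies. Otherwise, by \eqref{eq:dvr} and Lemma \ref{lem:descent}, it suffices to show $C_4(D)=0$.

Let $F$ and $\kappa$ be the fraction and residue fields of $V$. The nonzero primes of $D$ are $(\varpi)$ and some of the closed points of $\AAA_F$. By (M2), $C_4(D)$ is generated by the summand $\KMW_3(\kappa(s))$ at $(\varpi)$. Monic polynomials over $\kappa$ lift to monic polynomials over $V$, so $D^\times\to\kappa(s)^\times$ is surjective. For $f_1,f_2,f_3\in D^\times$, the symbol $[\varpi][f_1][f_2][f_3]$ has residue $[\bar f_1][\bar f_2][\bar f_3]$ at $(\varpi)$ and no other residue on $D$. Hence $C_4(D)=0$.
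\end{proof}

\begin{theorem}\label{thm:stab}
Consider $\pi_{1,1}(\SL_2;A)\to\colim_n\pi_{1,1}(\Sp_{2n};A)$. If $A$ is an admissible Dedekind domain, this map is surjective and its kernel is a quotient of $C_3(A)$. If $A=V\{x_1,\dots,x_r\}$, it is bijective.
\end{theorem}

\begin{proof}
In the Dedekind case, Lemmas \ref{lem:descent} and \ref{lem:local} show that $\pi_{2,1}(Y_4;A)$ is a quotient of $C_3(A)$. Combine this with \eqref{eq:les} and \eqref{eq:easy}. In the henselian case, $A_{(\varpi)}$ is an admissible discrete valuation ring or a field. By Lemma \ref{lem:hensel}, \eqref{eq:easy}, and Lemma \ref{lem:local}, both outer terms of \eqref{eq:les} vanish for $j=1$ and all even $N\ge4$.
\end{proof}

\section{Symplectic loops and symmetric matrices}\label{sec:stable}

Throughout this section $A$ is admissible. We give $B^n\oplus B^n$ its standard symplectic form $\omega$. A Lagrangian is an isotropic direct summand of rank $n$. Put $\Lambda_+=B^n\oplus0$ and $\Lambda_-=0\oplus B^n$. The scheme $\LG_n$ of Lagrangians is pointed at $\Lambda_+$, and $\LG_1=\PP$. We stabilize by $\Lambda\mapsto\Lambda\oplus\Lambda_+$.

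The $\Sp_{2n}$-orbit of $\Lambda_+$ consists of the free Lagrangians. By (I1), it is a union of components of $\LG_n^\bullet(A)$, and it is a Kan complex. So each class in $\pi_1(\LG_n;A)$ is represented by a Lagrangian over $A[t]$ which equals $\Lambda_+$ at $t=0,1$.

\subsection{From Lagrangians to symplectic loops}

Let $\calL_n(B)$ be the group of $\gamma\in\Sp_{2n}(B[s^{\pm1}])$ with $\gamma(1)=1$. Then $\pi_1(\calL_n;A)=\pi_{1,1}(\Sp_{2n};A)$. For complementary Lagrangians $\Lambda,\Lambda'$, let $d_{\Lambda,\Lambda'}$ act by $1$ on $\Lambda$ and by $s^{-1}$ on $\Lambda'$. We write $d=d_{\Lambda_+,\Lambda_-}$. Pairs of complementary Lagrangians form an affine bundle over $\LG_n$. Hence $(\Lambda,\Lambda')\mapsto d_{\Lambda,\Lambda'}d^{-1}$ induces the \emph{Bott map}
\[
\beta\colon\pi_1(\LG_n;A)\to\pi_1(\calL_n;A),
\]
which is compatible with stabilization.

Let $B$ be noetherian and $\gamma\in\calL_n(B)$. The lattices $B[s]^{2n}$ and $\gamma d\,B[s^{-1}]^{2n}$ define a vector bundle $\calE_\gamma$ on $\PP_B$. It carries a symplectic form with values in $\calO(-1)$, and its fiber at $s=1$ is $B^{2n}$. The module
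\[
H^1(\calE_\gamma)=B[s^{\pm1}]^{2n}\big/\big(B[s]^{2n}+\gamma d\,B[s^{-1}]^{2n}\big)
\]
is finitely generated and commutes with base change. We call $\gamma$ \emph{balanced} if it vanishes.

Suppose that $\gamma$ is balanced. On each fiber, all summands of $\calE_\gamma$ have degree at least $-1$, so duality forces the splitting type $\calO^n\oplus\calO(-1)^n$. Therefore $H^0(\calE_\gamma)$ is projective of rank $n$, commutes with base change, and spans a subbundle. This subbundle is Lagrangian because $H^0(\calO(-1))=0$. Its fiber at $s=1$ is an element $\lambda(\gamma)\in\LG_n(B)$. The element $d_{\Lambda,\Lambda'}d^{-1}$ is balanced, with bundle $(\Lambda\otimes\calO)\oplus(\Lambda'\otimes\calO(-1))$, and $\lambda$ sends it to $\Lambda$.

\begin{lemma}\label{lem:balance}
Suppose that $\gamma\in\calL_n(B)$ is balanced modulo $\delta\in B$. Then there is $\varepsilon(\tau)\in\calL_{n+m}(B[\tau])$ for some $m$, congruent to $1$ modulo $\tau\delta$, such that $\varepsilon(1)(\gamma\oplus1)$ is balanced.
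\end{lemma}

\begin{proof}
Since $H^1(\calE_\gamma)=\delta H^1(\calE_\gamma)$, we can represent generators of this module by vectors $h_1,\dots,h_m\in\delta B[s^{\pm1}]^{2n}$. Subtracting constant vectors, we may assume that they vanish at $s=1$. Let $e_j\in\Lambda_+$ and $f_j\in\Lambda_-$ be the new basis vectors, with $\omega(e_j,f_j)=1$. Let $\varepsilon(\tau)$ be the product of the symplectic transformations
\[
v\mapsto v+\tau\,\omega(v,f_j)h_j+\tau\,\omega(v,h_j)f_j .
\]
Then $\varepsilon(1)$ fixes each $f_j$. Modulo the $f_j$, it fixes $B[s^{\pm1}]^{2n}$ and sends $e_j$ to $e_j+h_j$.

Let $W$ be the sum of the two lattices for $\varepsilon(1)(\gamma\oplus1)$. It contains $B[s]f_j+s^{-1}B[s^{-1}]f_j=B[s^{\pm1}]f_j$. So it contains the two lattices for $\gamma$ and the vectors $h_j=(e_j+h_j)-e_j$. It therefore contains $B[s^{\pm1}]^{2n}$, and then also all $s^ie_j$. Thus $W$ is everything.
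\end{proof}

\begin{proposition}\label{prop:bott}
The map $\beta\colon\colim_n\pi_1(\LG_n;A)\to\colim_n\pi_1(\calL_n;A)$ is bijective.
\end{proposition}

\begin{proof}
Let $\gamma\in\calL_n(A[t])$ be a loop. By Lemma \ref{lem:balance} with $\delta=t(1-t)$, we may assume that it is balanced. Put $\Lambda=\lambda(\gamma)$. The Lagrangian complements of $\Lambda\otimes\calO$ in $\calE_\gamma$ form a torsor under $Z\otimes\calO(1)$, where $Z$ is the projective module of symmetric forms on $\Lambda^*$. As $H^1(\calO(1))=0$, there is a global complement. By interpolation we can make it the standard one at $t=0,1$. Let $\Lambda'$ be its fiber at $s=1$.

We obtain an isometry $(\Lambda\otimes\calO)\oplus(\Lambda'\otimes\calO(-1))\cong\calE_\gamma$ which is the identity at $s=1$ and at $t=0,1$. In the two charts this says
\[
\gamma d=g_+(s)\,d_{\Lambda,\Lambda'}\,g_-(s^{-1}).
\]
Here $g_\pm$ are symplectic matrices over $A[t]$, polynomial in their arguments, and equal to $1$ at $s=1$ and at $t=0,1$. Replacing the arguments $s^{\pm1}$ by $1+\tau(s^{\pm1}-1)$ gives a homotopy from $d_{\Lambda,\Lambda'}d^{-1}$ to $\gamma$. So $\beta$ is surjective.

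Now suppose that $\beta(\Lambda)=0$ in $\pi_1(\calL_n;A)$. There is $\gamma\in\calL_n(A[\Delta^2])$ with faces $d_{\Lambda,\Lambda'}d^{-1}$, $1$, and $1$. It is balanced along the boundary. By Lemma \ref{lem:balance}, after stabilization we can make it balanced without changing the faces. Then $\lambda(\gamma)$ is a null homotopy of $\Lambda\oplus\Lambda_+$.
\end{proof}

\subsection{Generating families}

\begin{definition}
A \emph{generating family} over $B$ is a symmetric matrix
\[
Q=\begin{pmatrix}a&b\\b^T&c\end{pmatrix}
\]
in $n$ main variables $v$ and $m$ auxiliary variables $\zeta$, such that $(b^T\ \ c)$ is surjective. It generates
\[
\Lambda(Q)=\{(v,\ av+b\zeta)\mid b^Tv+c\zeta=0\}.
\]
\end{definition}

The kernel of $(b^T\ \ c)$ is a direct summand of rank $n$. Its map to $B^n\oplus B^n$ is injective on every fiber and has isotropic image. So $\Lambda(Q)$ is a Lagrangian. It is the graph of a symmetric matrix if and only if $c$ is invertible.

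\begin{lemma}\label{lem:exist}
For $n\ge2$, every Lagrangian over $A[\Delta^r]$ which equals $\Lambda_+$ at a vertex has a generating family.
\end{lemma}

\begin{proof}
By (I1) the Lagrangian is $g\Lambda_+$, where $g$ is symplectic and equals $1$ at that vertex. By (I3), $g$ is elementary. The set of Lagrangians with a generating family contains $\Lambda_+$. It is stable under $\mathrm{GL}_n$, by a change of main variables, and under $(v,v^*)\mapsto(v,v^*+a'v)$ for symmetric $a'$. It is also stable under $(v,v^*)\mapsto(v^*,-v)$: use the family
\[
\begin{pmatrix}0&-1&0\\-1&a&b\\0&b^T&c\end{pmatrix},
\]
in which only the first block of variables is main. The group generated by these operations contains all root matrices.
\end{proof}

Congruence by a product of elementary matrices does not change the class of a symmetric matrix in $\Sym(A)$. In particular, $\Sym(A)$ is abelian. Let $\Sym_0(A)$ be the kernel of the rank. If $Q(t)$ generates a loop at $\Lambda_+$, then $c(0)$ and $c(1)$ are invertible.

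\begin{lemma}\label{lem:unique}
The class $[c(0)]-[c(1)]\in\Sym_0(A)$ depends only on the loop $\Lambda(Q)$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ generate the same loop $\Lambda$ over $B=A[t]$. Consider the symmetric form $Q(v,\zeta)-Q'(v,\zeta')$ on $B^{n+m+m'}$. Its radical consists of the triples for which $(v,\zeta)$ and $(v,\zeta')$ satisfy the auxiliary equations and define the same vector of $\Lambda$. So the radical is isomorphic to $\Lambda$, compatibly with base change, and projects isomorphically onto the kernel of $(b'^T\ \ c')$. The quotient $N$ therefore carries a nondegenerate form and fits into an exact sequence
\[
0\to B^m\to N\to B^{m'}\to0,
\]
where the second map is $(v,\zeta,\zeta')\mapsto b'^Tv+c'\zeta'$. A splitting turns the form into an invertible symmetric matrix over $A[t]$.

At $t=i\in\{0,1\}$ we also have the splitting $\mu\mapsto(0,0,c'(i)^{-1}\mu)$, which gives the matrix $c(i)\oplus(-c'(i)^{-1})$. Two splittings differ by a unipotent triangular matrix. Hence $[c(i)]+[-c'(i)^{-1}]$ is independent of $i$. The case $Q=Q'$ shows that $[c'(i)]+[-c'(i)^{-1}]$ is independent of $i$ too. Subtracting proves the lemma.
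\end{proof}

\subsection{The Maslov index}

Put $\Mas(\Lambda)=[c(0)]-[c(1)]$. Given a $2$-simplex with all vertices at $\Lambda_+$, we can restrict one generating family to its three edges. This shows that $\Mas$ is a well-defined homomorphism on $\pi_1(\LG_n;A)$ for $n\ge2$. It is unchanged by adding $\Lambda_+$ on either side.

The Lagrangians complementary to $\Lambda_-$ form an affine space, as do those complementary to $\Lambda_+$. These two charts meet in the graphs of invertible symmetric matrices $q$. Let $p(q)$ be the path class which runs from $\Lambda_+$ to the graph of $q$ in the first chart, and then to $\Lambda_-$ in the second. Composing paths from left to right, we put
\[
\ell(q,q')=p(q)\,p(q')^{-1}.
\]
This loop is trivial if $q$ and $q'$ are naively homotopic.

\begin{proposition}\label{prop:maslov}
The map $\Mas\colon\colim_n\pi_1(\LG_n;A)\to\Sym_0(A)$ is bijective, and $\Mas\ell(q,q')=[q']-[q]$.
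\end{proposition}

\begin{proof}
The family with $a=0$, $b=t(1-t)1_m$, and $c=(1-t)q+tq'$ generates a loop of index $[q]-[q']$. So $\Mas$ is surjective.

Let $Q$ generate a loop $\Lambda$. A substitution $\zeta\mapsto\zeta+\phi(t)v$ changes neither $\Lambda$ nor $c$. We use it to arrange that $b$, and hence $a$, vanishes at $t=0,1$. Consider
\[
\Lambda_\tau=\big\{\big((v,\tau\zeta),\ (av+b\zeta,\mu)\big)\ \big|\ b^Tv+c\zeta=\tau\mu\big\}.
\]
This is a Lagrangian over $A[t,\tau]$. Indeed, it is generated by the family obtained from $Q$ by adjoining main variables $\nu$ and auxiliary variables $\mu$, with $\mu$ paired against $\nu-\tau\zeta$.

For $\tau=0$ it is $\Lambda\oplus\Lambda_-$. For $\tau=1$ it is the graph of $Q$, a path in the first chart. For $t=i\in\{0,1\}$ it is $\Lambda_+\oplus\{(\tau^2c(i)^{-1}\mu,\mu)\}$, whose second summand is a path in the second chart. Thus $\Lambda\oplus\Lambda_-$ is homotopic to $\Lambda_+\oplus p(c(0))^{-1}p(c(1))$. It follows that $\Lambda\oplus\Lambda_+$ is freely homotopic to $\Lambda_+\oplus\ell(c(1),c(0))$. Applied to the family in the first paragraph, this gives the formula for $\Mas\ell$.

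If $\Mas(\Lambda)=0$, then $c(0)\oplus q$ and $c(1)\oplus q$ are naively homotopic for some invertible symmetric $q$. The family $Q\oplus q$ also generates $\Lambda$. Using it in place of $Q$ shows that $\Lambda\oplus\Lambda_+$ is trivial.
\end{proof}

\section{The B\'ezout map}\label{sec:bez}

\subsection{Definition and exactness}

We define $\Bez$ using \eqref{eq:split}. It sends $[\id]$ to $[1]$, and on $\pi_{1,1}(\SL_2;A)$ it is stabilization followed by $\Mas\circ\beta^{-1}$. It is natural in $A$.

\begin{proof}[Proof of Theorem \ref{thm:B}(a) and (b)]
The exact sequence and the isomorphism follow from Theorem \ref{thm:stab} and Propositions \ref{prop:bott} and \ref{prop:maslov}. If the residue fields are finite, then $C_3(A)=0$ because $\KMW_2$ of a finite field vanishes. If $A$ is semilocal, each maximal ideal $\pp$ has a generator $\varpi$, and $A^\times\to(A/\pp)^\times$ is surjective. The residues of the symbols $[\varpi][u_1][u_2]$ with $u_i\in A^\times$ then generate the summand at $\pp$, so again $C_3(A)=0$.
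\end{proof}

Part (c) is proved in Appendix \ref{sec:example}.

\subsection{Compatibility with Cazanave's invariant}

\begin{proposition}\label{prop:norm}
Over a field $k$ we have $\Bez[X/u]=[u]$. Hence $\Bez$ sends each pointed rational function to the class of its B\'ezout matrix.
\end{proposition}

\begin{proof}
For units $a,u$ of an admissible ring $B$, put
\[
\theta(a,u)=\ell(au,a)\,\ell(u,1)^{-1}\in\pi_1(\PP;B).
\]
The equivalence $S^1\wedge\Gm\simeq\PP$ given by the standard covering is the loop $\ell(s,1)$. The morphism $X/u$ carries it to $\ell(us,u)$, so $[X/u]-[\id]=\theta(u,s)$.

Choose $g\in\SL_2(B[t])$ with $g(0)=1$ and $g(1)$ diagonal, such that $g\Lambda_+$ represents $\ell(u,1)$. Put $h=\operatorname{diag}(1,a)$ and $\gamma=ghg^{-1}h^{-1}$. Then $\gamma\cdot hg\Lambda_+=g\Lambda_+$, and $hg\Lambda_+$ represents $\ell(au,a)$. The argument of Lemma \ref{lem:EH} gives $[\gamma\cdot\infty]=\theta(a,u)^{-1}$. So $\theta$ takes values in the subgroup $\pi_1(\SL_2;B)$ of $\pi_1(\PP;B)$. Taking $a=s^{-1}$, we also get $\beta\ell(u,1)=-\theta(s^{-1},u)$.

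Since $\theta(1,u)$ and $\theta(a,1)$ are trivial, $\theta$ defines a pointed morphism of sheaves $\Gm\wedge\Gm\to\pi_1^{\AAA}(\SL_2)$ over the prime field. The target is abelian and strongly $\AAA$-invariant. By the universal property of the sheaf $\KMW_2$ \cite[Theorem 3.37]{Morel}, $\theta$ factors through the symbol map. With $\epsilon=-\langle-1\rangle$, we have $[s^{-1}][u]=\epsilon[s][u]=[u][s]$ \cite[\S3.1]{Morel}. So $\theta(s^{-1},u)=\theta(u,s)$ over $k(s)$, and by Lemma \ref{lem:monic} also over $k[s^{\pm1}]$. Therefore
\[
\Bez([X/u]-[\id])=-\Mas\ell(u,1)=[u]-[1].
\]
The B\'ezout matrix defines a monoid morphism sending the generator $X/u$ to $[u]$ \cite{Caz}. This gives the second claim.
\end{proof}

Let $F$ be the fraction field of $A$. By naturality, Proposition \ref{prop:norm} holds over $A$ whenever $\Sym(A)\to\Sym(F)$ is injective.

\subsection{Arithmetic bases}\label{sec:arith}

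\begin{lemma}\label{lem:GW}
Let $A$ be a Dedekind domain with $SK_1(A)=0$. Then $q\mapsto([q],\det q)$ defines an isomorphism
\[
\Sym(A)\cong\GW^{\mathrm{fr}}(A)\times_{A^\times/A^{\times2}}A^\times.
\]
If $A$ is also principal, then $\Sym(A)\to\Sym(F)$ is injective.
\end{lemma}

\begin{proof}
We first check that homotopic matrices have the same class in $\GW(A)$. For fields this is in \cite[\S3]{Caz}. For principal $A$, the map $\GW(A)\to\GW(F)$ is injective: the map of Witt groups is injective \cite[IV.3]{MH}, and a metabolic form has the class of a sum of hyperbolic planes. This settles the principal case, and it reduces the last assertion to the first.

For the remaining rings we use two results. Homotopy symmetric Grothendieck--Witt theory is $\AAA$-invariant on regular noetherian schemes of finite dimension \cite{CHN}. For Dedekind domains, it agrees with $\GW$ in degree $0$ \cite{CDH}.

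The map is surjective because $[u^2]-[1]$ is sent to $(0,u^2)$. Suppose that $q$ and $q'$ have the same image. Every form is an orthogonal summand of a form on a free module. So after adding the same matrix to both, we have $q'=g^Tqg$, and $q$ has a block $(1)$. Then $\det g=\pm1$, and a reflection in that block makes $\det g=1$. Since $SK_1(A)=0$, the matrix $g$ is stably elementary. Thus $[q]=[q']$ in $\Sym(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
The group $SK_1$ vanishes for semilocal rings and, by \cite{BMS}, for rings of $S$-integers. So the first claim follows from Theorem \ref{thm:B}(a) and Lemma \ref{lem:GW}. For $A=\Z$ the fiber product is $\GW(\Z)$, which is free on $\langle1\rangle$ and $\langle-1\rangle$ \cite[II.4]{MH}. These are the images of $X/1$ and $X/(-1)$. The complex and real degrees are additive and take the values $(1,1)$ and $(1,-1)$ on them.
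\end{proof}

\begin{corollary}\label{cor:gen}
Let $A$ be $\Z$, an admissible semilocal Dedekind domain, or $V\{x_1,\dots,x_r\}$. Then $[\PP,\PP]^{\AAA}_A\to[\PP,\PP]^{\AAA}_F$ is injective, and $\GG=[\J,\PP]\naif_A$.
\end{corollary}

\begin{proof}
Injectivity follows from Theorem \ref{thm:B}(a) and Lemma \ref{lem:GW} in the first two cases. Lemma \ref{lem:hensel} for $\SL_2$ reduces the third case to the second. As $\Bez$ is bijective for $A$ and $F$, we get $\Bez[X/u]=[u]$.

These classes generate $\Sym(\Z)$. Over a semilocal ring, $q\oplus(1)$ has an orthogonal basis modulo the radical, and this basis lifts. After rescaling one vector, the change of basis has determinant $1$, so it is elementary. Hence the classes $[u]$ generate $\Sym(A)$ in the other cases too.
\end{proof}

\begin{example}
The ring $A=\Z[\sqrt3]$ is principal, and its units $\pm(2+\sqrt3)^n$ have the same sign at both real places. So the two signatures agree on $\Bez(\GG)$. The matrix
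\[
\begin{pmatrix}\sqrt3&1\\1&1+\sqrt3\end{pmatrix}
\]
has determinant $2+\sqrt3$ and signatures $2$ and $-2$. Since $\Bez$ is surjective, $\GG\ne[\J,\PP]\naif_A$.
\end{example}

\subsection{Inverses and multiples of $\pi$}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:law}, only the formula for inverses remains. The morphism $\tilde\pi$ is defined over $\Z$. Its line bundle is dual to that of $\pi$ \cite[\S2.3]{BHQW}, so its degree is $-1$. The morphism $\pi$ maps the circle $\{y=z\}\subset\J(\mathbb R)$ homeomorphically onto $\PP(\mathbb R)$, and on this circle $\tilde\pi=[x:-y]$. So the real degree of $\xi(\tilde\pi)$ is $-1$ as well; compare \cite[Appendix C]{BHQW}.

By Corollary \ref{cor:C}, $\xi(\tilde\pi)=-[\id]$ over $\Z$, and by base change over $A$. Postcomposition with $\xi(f)$ is additive, so
\[
\xi(f\circ\sigma)=\xi(f)\circ\xi(\tilde\pi)=-\xi(f).\qedhere
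\]
\end{proof}

We can now write down every morphism in \eqref{eq:law}. For $n\geq0$, let $c_n$ be the pointed rational function over $\Z$ given by the first column of $\left(\begin{smallmatrix}X&-1\\1&0\end{smallmatrix}\right)^n$. It is Cazanave's sum of $n$ copies of $X/1$. So it represents $n[\id]$ over $\mathbb Q$, and by Corollary \ref{cor:gen} over $\Z$. Over every admissible ring we may therefore take
\[
n\pi=c_n\circ\pi,\qquad(-n)\pi=c_n\circ\tilde\pi .
\]

\appendix

\section{Detecting the kernel via complex realization}\label{sec:example}

We prove Theorem \ref{thm:B}(c). Let $E$ be a complex elliptic curve and $E^\circ=E\setminus\{0\}$. Let $K$ be the function field of $E\times\Gm^2$, with coordinates $u,v$ on $\Gm^2$. Let $A$ be the coordinate ring of $E^\circ_K$. It is an admissible Dedekind domain.

The generic point of $E$ is a $K$-point of $E^\circ$ and defines a line bundle $L$ on $\Spec A$. Two generating sections give a morphism to $\PP$, which lifts to $f\colon\Spec A\to\J$. Put $g=m_u(f)\in\SL_2(A)$ and
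\[
M=g\,m_v\,g^{-1}m_v^{-1}\in\SL_2(R).
\]
This is a pointed matrix.

\begin{proposition}
The class of $M\cdot\infty$ is a nonzero element of the kernel of $\Bez$.
\end{proposition}

\begin{proof}
In $\Sp_4(A)$, the matrix $g\oplus1$ is conjugate to $1\oplus g$ by a product of elementary matrices. So there is a polynomial path between them. Since $1\oplus g$ commutes with $m_v\oplus1$, taking commutators along the path gives a pointed null homotopy of $M\oplus1$. Thus $\Bez(M\cdot\infty)=0$.

Suppose that $M$ is null homotopic. Then $f$ and the homotopy spread out to $X=E^\circ\times U$ for a dense open $U\subseteq E\times\Gm^2$. So the resulting map
\[
\Phi\colon X(\mathbb C)\to\operatorname{Map}_*(\J(\mathbb C),\SL_2(\mathbb C))\simeq\Omega^2S^3
\]
is null homotopic.

The family $m_u$ is trivial at $u=1$ and at the base point of $\J$, so it induces a map $S^1\wedge S^2\to S^3$. This map has degree $\pm1$. Indeed, on the compact locus where $|u|=1$, $x$ is real, and $z=\bar y$, the first column $(x+w/u,(u-1)y)$ lies on the unit sphere. The value $(-1,0)$ is regular, with the single preimage $u=-1$, $w=1$, $y=0$.

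It follows that $\Phi$ factors up to homotopy as
\[
X(\mathbb C)\xrightarrow{(u,f,v)}S^1\wedge S^2\wedge S^1=S^4\xrightarrow{\ \psi\ }\Omega^2S^3,
\]
where $\psi$ is, up to sign, adjoint to the commutator map $S^3\wedge S^3\to S^3$. The latter generates $\pi_6(S^3)\cong\Z/12$ \cite{James}. We have $\Omega^2S^3\simeq S^1\times\Omega^2(S^3\langle3\rangle)$, and the second factor is $3$-connected after inverting $2$. By the Hurewicz theorem, $\psi$ is nonzero on $H^4(-;\mathbb F_3)$. Since $\Phi$ is null homotopic, we get
\[
c_1(L)\cup[u]\cup[v]=0\quad\text{in }H^4(X(\mathbb C);\mathbb F_3),
\]
where $[u]$ and $[v]$ are the degree one classes of the units $u$ and $v$.

After shrinking $U$, the class $c_1(L)$ is pulled back from the diagonal of $E\times E$. Its slant product with a suitable loop in $E^\circ$ is the pullback of a nonzero class $\alpha\in H^1(E(\mathbb C);\mathbb F_3)$. Hence $\alpha\cup[u]\cup[v]=0$ on $U$. Taking residues along $v=0$ and then $u=0$ shows that $\alpha$ vanishes on a Zariski dense open subset of $E$. This is impossible, since restriction to such a subset is injective on $H^1$.
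\end{proof}

\end{document}
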